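\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\nb}{\nabla}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\ov}{\overline}
\newcommand{\ch}{\operatorname{ch}}
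\newcommand{\str}{\operatorname{str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Blocks of category $\cO$ for finite-dimensional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a linkage principle for the category $\cO$, Borel or parabolic, of an arbitrary finite-dimensional complex Lie superalgebra: its blocks are generated by those of the subalgebras of rank one. No invariant form, duality or central element is needed. As an application, we classify explicitly the blocks of the BGG category of every quasi-reductive Lie superalgebra. We also find the blocks for the Cartan type superalgebras $W(n)$, $S(n)$ and $\widetilde S(n)$ outside the smallest ranks.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
One of the first questions about a category of representations is how it splits into blocks. For the category $\cO$ of a symmetrizable Kac--Moody algebra, the answer comes from the theorem of Kac and Kazhdan \cite{KK} (see also \cite{DGK}): linked highest weights are joined by a chain of moves, each involving a single root. The proof uses the Casimir element and the Shapovalov determinant. The determinant has also been computed for contragredient and queer Lie superalgebras \cite{Go1, Go2}.

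For a general Lie superalgebra both tools are missing. The centre of the enveloping algebra may be trivial. The root spaces of $\beta$ and $-\beta$ may have different dimensions, in which case the Shapovalov matrix is not even square.

\subsection{}
A finite-dimensional Lie superalgebra $\g=\g_\oa\oplus\g_\ob$ is called {\em quasi-reductive}, or classical, if $\g_\oa$ is reductive and acts semisimply on $\g_\ob$. The category $\cO$ has been developed in this generality in \cite{Ma, CCC, LNW}, but its blocks have been determined one family at a time. See, e.g., \cite{CMW} for $\mf{gl}(m|n)$, \cite{CCL} for $D(2|1;\zeta)$, \cite{CC} for the periplectic superalgebra $\mf{pe}(n)$, and \cite{ChC} for an extension of the Takiff superalgebra. For Cartan types, blocks of finite-dimensional modules and of certain parabolic categories were found in \cite{Sh, DSY}. To our knowledge, no description valid for all quasi-reductive Lie superalgebras has been available. The aim of this paper is to give one, as a consequence of a principle which holds for all finite-dimensional Lie superalgebras.

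Our starting point is the method by which Chen and Peng \cite{CP} found the blocks of the parabolic categories of $\mf{pe}(n)$. They compare the characters of the standard and the costandard module of the same highest weight. The two agree in the top layer, and their difference in the next layer must be accounted for by further composition factors, which are therefore linked to the first. The underlying identity for $\mf{pe}(n)$ is \cite[Lemma 5.2]{CC}, and character arguments of a related kind occur for modular Lie algebras in \cite{HN}. We show that this comparison can take the place of the missing duality in general.

\subsection{}\label{setting}
Throughout, $\g=\bigoplus_{\beta\in X}\g^\beta$ is a finite-dimensional complex Lie superalgebra graded by a free abelian group $X$ of finite rank. The nonzero $\beta$ with $\g^\beta\neq0$ are called {\em roots}, and we assume that there is at least one. We fix an additive map $\gamma:X\to\mathbb R$ which vanishes on no root. Its sign gives a decomposition
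$$\g=\fn^-\oplus\fl\oplus\fn^+,\qquad \fl:=\g^0 .$$
Let $\cO(\g)$ be the category of $X$-graded $\g$-modules $M$ such that $\bigoplus_{\gamma(\mu)\ge c}M^\mu$ is finite-dimensional for every $c\in\mathbb R$. Its simple objects $L(E)$ are indexed by the finite-dimensional simple graded $\fl$-modules $E$. We do not distinguish a module from its parity shift. Two simple objects are {\em linked} if both are subquotients of one indecomposable object. The classes of the equivalence relation so generated are the {\em blocks}, and we regard them as sets of labels $E$. The usual BGG category and its parabolic versions fit into this framework; see Subsection \ref{weights}.

Let $\ell_1,\dots,\ell_N$ be the lines of $X\otimes\mathbb Q$ which contain roots. We number them as follows. Choose an additive map $\psi:X\to\mathbb R$ such that the slope $\psi/\gamma$ takes different values on these lines, as a generic $\psi$ does, and order the lines by increasing slope. The {\em subalgebras of rank one} are
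$$\fk_j:=\bigoplus_{\beta\in\ell_j\cap X}\g^\beta=\fk_j^-\oplus\fl\oplus\fk_j^+ ,\qquad 1\le j\le N.$$
In the completed Grothendieck ring of graded $\fl$-modules (see Subsection \ref{chars}), put
$$\Xi_j:=\frac{[S((\fk_j^+)^*)]}{[S(\fk_j^-)]},$$
where $S(\cdot)$ is the supersymmetric algebra. The product $\Xi_1\cdots\Xi_N$ is the ratio of a costandard character to the corresponding standard character. Our first result says that each factor produces linkage on its own.

\begin{thmA}
For every $E$ and every $j$, all simple $\fl$-modules which occur with nonzero coefficient in $[E]\,\Xi_j$ belong to the block of $E$.
\end{thmA}

Define characters of $\fl$, viewed as one-dimensional modules of degree $0$, by
$$\delta_j(x):=\str\big(\ad x\,\big|\,\fk_1^+\oplus\cdots\oplus\fk_{j-1}^+\big),\qquad x\in\fl .$$
Our second result is the linkage principle.

\begin{thmB}
The blocks of $\cO(\g)$ are the classes of the equivalence relation generated by the following rule: $E\sim F$ if, for some $j$, the modules $E\otimes\delta_j$ and $F\otimes\delta_j$ belong to the same block of $\cO(\fk_j)$.
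\end{thmB}

\subsection{}\label{qr}
Now let $\g$ be quasi-reductive. Let $\ft$ be a Cartan subalgebra of $\g_\oa$, and grade $\g$ by the group $X\subset\ft^*$ generated by the roots. The simple objects of the BGG category are the modules $L(\la)$ of (unshifted) highest weight $\la\in\ft^*$. Put
$$\rho_j:=\delta_j+\tfrac12\str(\ad\,|\,\fk_j^+)\in\ft^*,\qquad \rho:=\tfrac12\str(\ad\,|\,\fn^+)\in\ft^* .$$
An odd root $\beta$ is called {\em isotropic} if $\beta([\g_\ob^\beta,\g_\ob^{-\beta}])=0$. It is called {\em degenerate at} $\nu\in\ft^*$ if there is a nonzero $x\in\g_\ob^\beta$ with $\nu([x,\g_\ob^{-\beta}])=0$. In this case the problem in rank one can be solved completely, and we obtain our third result.

\begin{thmC}
Let $\g$ be quasi-reductive. Then $L(\la)$ and $L(\mu)$ lie in the same block of the BGG category if and only if $\la$ and $\mu$ are joined by a chain of the following moves and their inverses.
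\begin{itemize}
\item[(1)] $\la\mapsto\la-n\alpha$, where $\alpha\in\ell_j$ is an even root and $n=\langle\la+\rho_j,\alpha^\vee\rangle$. Here we require $n\in\Z$ if all odd roots in $\ell_j$ are isotropic, and $n\in\frac12+\Z$ otherwise.
\item[(2)] $\la\mapsto\la+\beta$, where $\beta\in\ell_j$ is an isotropic odd root which is degenerate at $\la+\rho_j$.
\end{itemize}
If $\dim\g_\ob^\beta=\dim\g_\ob^{-\beta}$ for all $\beta$, then every $\rho_j$ may be replaced by $\rho$.
\end{thmC}

For basic and queer Lie superalgebras these are the familiar moves. For $\mf{pe}(n)$, Theorem C recovers \cite[Theorem 5.4]{CC}.

\subsection{}
Theorem A alone settles some algebras whose even part is not reductive.

\begin{thmD}
Let $\g$ be $W(n)$ with $n\ge3$, or $S(n)$ or $\widetilde S(n)$ with $n\ge5$, graded by the root lattice $X$ of its standard torus. For any $\gamma$, the modules $L(\la)$ and $L(\mu)$ lie in the same block if and only if $\la-\mu\in X$.
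\end{thmD}

For other algebras which are not quasi-reductive, and for parabolic categories, Theorem B is a reduction to rank one. We do not claim a closed formula in those cases.

\subsection{}
Section \ref{Sect::pre} fixes notation and describes blocks in terms of standard and costandard modules. Theorems A and B are proved in Section \ref{Sect::blocks}. In Section \ref{Sect::qr} we classify the subalgebras of rank one in the quasi-reductive case and deduce Theorem C. Section \ref{Sect::ex} contains examples and the proof of Theorem D. The case-by-case computation of blocks in rank one is carried out in Section \ref{Sect::app}.

\section{Preliminaries}\label{Sect::pre}

\subsection{Standard and costandard modules}
Let $\mc P$ be the set of finite-dimensional simple graded $\fl$-modules, up to isomorphism and parity. Each $E\in\mc P$ is concentrated in one degree $\mu$, and we write $\gamma(E):=\gamma(\mu)$. The {\em top} of a nonzero module in $\cO(\g)$ is the sum of its components on whose degree $\gamma$ is maximal. We set
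$$\Delta(E):=U(\g)\otimes_{U(\fl\oplus\fn^+)}E,\qquad \nb(E):=\Hom_{U(\fl\oplus\fn^-)}(U(\g),E),$$
where $\Hom$ is taken in the graded sense. Both modules have top $E$. The module $L(E)$ is the unique simple quotient of $\Delta(E)$, the unique simple submodule of $\nb(E)$, and the image of the canonical map $\Delta(E)\to\nb(E)$. The corresponding modules for $\fk_j$ are denoted by $\Delta_j(E)$, $\nb_j(E)$ and $L_j(E)$.

Objects of $\cO(\g)$ can have infinite length. However, for each $c$, every object has a finite filtration whose subquotients are either simple or concentrated in degrees with $\gamma<c$. This follows by induction on $\dim\bigoplus_{\gamma(\mu)\ge c}M^\mu$. Hence the multiplicities $[M:L(F)]$ are well defined.

The next lemma is a variant of the decomposition theorem of \cite{DGK}.

\begin{lem}\label{generators}
The blocks of $\cO(\g)$ are the classes of the equivalence relation $\approx$ on $\mc P$ generated by the pairs $(E,F)$ which satisfy one of the conditions
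$$[\Delta(E):L(F)]\neq0,\qquad [\nb(E):L(F)]\ne0,\qquad \Ext^1_{\fl}(E,F)\neq0 .$$
Here $\Ext^1_\fl$ is taken among graded modules, for either parity of $F$.
\end{lem}
\begin{proof}
The modules $\Delta(E)$ and $\nb(E)$ are indecomposable. So is the module induced from a nonsplit extension of $E$ by $F$, since it is generated by its indecomposable top. Thus each class of $\approx$ lies in a block.

For the converse, we claim that $\Ext^1(\Delta(E),M)=0$ if no composition factor $L(F)$ of $M$ has $F\approx E$. If $M$ is concentrated in degrees with $\gamma<\gamma(E)$, then any extension has top $E$ and so splits. We may therefore assume that $M=L(F)$. Since $\Hom(\Delta(E),\nb(F)/L(F))=0$, it suffices to split an extension
$$0\to\nb(F)\to Y\to\Delta(E)\to0 .$$
If $\gamma(F)>\gamma(E)$, the projection of $Y$ onto its top $F$ induces a retraction $Y\to\nb(F)$. Otherwise the top of $Y$ is $E$ or $E\oplus F$, because $\Ext^1_\fl(E,F)=0$, and we obtain a section $\Delta(E)\to Y$. This proves the claim.

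By the claim, a module with a finite standard filtration is a direct sum of modules, each having all its composition factors in one class of $\approx$. A homogeneous vector $v$ of any $M\in\cO(\g)$ lies in a quotient of such a module, namely of the one induced from the finite-dimensional space $U(\fl\oplus\fn^+)v$. Hence $M$ also decomposes according to the classes of $\approx$.
\end{proof}

\subsection{Characters}\label{chars}
Let $K$ be the space of formal sums $\sum_{E\in\mc P}a_E[E]$, $a_E\in\mathbb Q$, having only finitely many nonzero terms with $\gamma(E)\ge c$ for each $c$. The tensor product makes $K$ a commutative ring. For $M\in\cO(\g)$ we put $\ch M:=\sum_\mu[M^\mu]\in K$. With $D:=[S(\fn^-)]$, the PBW theorem gives
\begin{equation}\label{ratio}
\ch\Delta(E)=[E]\,D,\qquad \ch\nb(E)=[E]\,D\,\Xi_1\cdots\Xi_N .
\end{equation}
By unitriangularity, each $\chi\in K$ has a unique expansion $\chi=\sum_F[\chi:L(F)]\ch L(F)$.

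For $\mc C\subset\mc P$, let $K_{\mc C}\subset K$ consist of the sums supported on $\mc C$. If $\mc B$ is a block, then the unitriangular matrix $([\Delta(E):L(F)])$ and its inverse both preserve $\mc B$. Therefore
\begin{equation}\label{blockchar}
D\,K_{\mc B}=\{\chi\in K\mid [\chi:L(F)]=0\text{ for all }F\notin\mc B\}.
\end{equation}

\subsection{Categories of weight modules}\label{weights}
Suppose that the grading is given by the weights of an even abelian $\ad$-diagonalizable subalgebra $\ft$. A $\ft$-semisimple module with weights in a coset $\la_0+X$ becomes graded if we place the weight $\la$ in degree $\la-\la_0$. In this way, the part of a BGG category or of a parabolic category with weights in $\la_0+X$ is a full subcategory of $\cO(\g)$. It contains $\Delta(E)$ and $\nb(E)$ whenever it contains $L(E)$. If $\Ext^1_\fl(E,F)=0$ for all $E\neq F$, Lemma \ref{generators} shows that this subcategory and $\cO(\g)$ give the same blocks on its simple objects.

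This condition holds when $\fl$ is a reductive Lie algebra. It also holds in the setting of Subsection \ref{qr}. There $\fl_\oa=\ft$ is central in $\fl$, and for each $\la\in\ft^*$ there is, up to parity, exactly one simple $\fl$-module $E_\la$ of weight $\la$. It is the simple module over the Clifford superalgebra of the form $\la([\cdot,\cdot])$ on $\fl_\ob$. We then write $\Delta(\la)$, $\nb(\la)$, $L(\la)$, and we note that $E_\la\otimes\delta_j=E_{\la+\delta_j}$.

\section{Blocks in $\cO$}\label{Sect::blocks}

\subsection{Comparison of standard and costandard characters}
The following statement is Theorem A.

\begin{thm}\label{thm::A}
For every block $\mc B$ and every $j$ we have $\Xi_jK_{\mc B}\subseteq K_{\mc B}$.
\end{thm}
\begin{proof}
Put $\Xi=\Xi_1\cdots\Xi_N$. If $E\in\mc B$, then all composition factors of $\nb(E)$ lie in $\mc B$. By \eqref{ratio} and \eqref{blockchar} we get $[E]\,\Xi\in K_{\mc B}$. So multiplication by $\Xi$ preserves $K_{\mc B}$.

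All terms of $\Xi-1$ have negative $\gamma$-degree, so the series $\log\Xi$ converges, and it too preserves $K_{\mc B}$. Each $[E]$ is homogeneous for the $X$-grading. Hence every homogeneous component of $\log\Xi$ preserves $K_{\mc B}$. Now $\log\Xi=\sum_j\log\Xi_j$, and $\log\Xi_j$ is the sum of the components whose degrees lie on $\ell_j$. Thus $\log\Xi_j$ preserves $K_{\mc B}$, and so does its exponential.
\end{proof}

\subsection{Composition factors of standard modules}
Define
$$\chi_j(E):=[E]\,D\,\Xi_1\cdots\Xi_{j-1},\qquad m_j(E,G):=[\Delta_j(E\otimes\delta_j):L_j(G\otimes\delta_j)].$$
The characters $\chi_1(E),\dots,\chi_{N+1}(E)$ lead from $\ch\Delta(E)$ to $\ch\nb(E)$ one line at a time. We shall realize them, to any given depth, by a chain of modules in large characteristic. Such chains go back to the proofs of the strong linkage principle by Andersen \cite{An} and Doty \cite{Do}; see \cite{MZ} for ortho-symplectic supergroups. In those cases all members of the chain have the same character. Here they do not, and Theorem \ref{thm::A} will control the difference.

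\begin{prop}\label{chain}
Let $E\in\mc P$.
\begin{itemize}
\item[(i)] If $m_j(E,G)>0$, then $[\chi_j(E):L(G)]>0$.
\item[(ii)] If $F\neq E$ and $[\Delta(E):L(F)]>0$, then there are $j$ and $G$ such that $\gamma(G)<\gamma(E)$, $m_j(E,G)>0$ and $[\chi_j(G):L(F)]>0$.
\end{itemize}
\end{prop}
\begin{proof}
{\em Step 1: reduction modulo $p$.} Choose $c$ below $\gamma(G)$ in (i), or below $\gamma(F)$ in (ii). We say that a degree $\mu$ is {\em in range} if $\gamma(\mu)\ge c$. Let $\mc S$ be the finite set of composition factors in range of $E\otimes T(\fn^-\oplus(\fn^+)^*)$, where $T$ is the tensor algebra. Only labels in $\mc S$ contribute to the multiplicities in question.

These multiplicities are determined by the composition series of finitely many finite-dimensional $\fl$-modules. The modules needed are the components in range of the products of members of $\mc S$ with the symmetric algebras above, and the images in range of the maps $\Delta(H)\to\nb(H)$ and $\Delta_j(H\otimes\delta_j)\to\nb_j(H\otimes\delta_j)$ for $H\in\mc S$.

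Choose a finitely generated subring $A\subset\C$ over which $\g$ and all these modules, maps and composition series are defined. After enlarging $A$, all their subquotients and cokernels are free over $A$. We may also assume that the members of $\mc S$ remain simple and pairwise distinct under every homomorphism from $A$ to an algebraically closed field. Such homomorphisms exist in every sufficiently large characteristic, and they change none of our multiplicities. For the rest of the proof we therefore work over an algebraically closed field of characteristic $p$, with $p$ as large as we please.

\smallskip
{\em Step 2: the modules $M_j$.} If $x$ is an even root vector, then $(\ad x)^p=0$ for reasons of degree, so $x^p$ is central in $U(\g)$. Fix a homogeneous basis of $\g$. Let $\ov U(\g)$ be the quotient of $U(\g)$ by the $p$-th powers of the even root vectors in this basis, and use the same notation for subalgebras spanned by basis vectors. The PBW theorem holds for $\ov U$, with the exponents of these vectors less than $p$. In particular, if such a subalgebra $\mf a$ is a sum of root spaces, then $\operatorname{gr}\ov U(\mf a)$ is the quotient $\ov S(\mf a)$ of $S(\mf a)$ by the $p$-th powers of even vectors.

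Let $\Omega_j$ be the one-dimensional top of $\ov S(V_j)$, where $V_j=\fk_1^+\oplus\dots\oplus\fk_{j-1}^+$. An even element of $\fl$ acts on $\Omega_j$ by $p-1$ times its trace on $(V_j)_\oa$ plus its trace on $(V_j)_\ob$. This equals $-\delta_j$. So $\Omega_j^*$ is $\delta_j$ up to a shift of degree and parity. Multiplication into the top is a perfect pairing, whence
\begin{equation}\label{frob}
\ov S(V_j)\cong\Omega_j\otimes\ov S(V_j)^* .
\end{equation}

For $1\le j\le N+1$ put $\fn_j=\bigoplus_{i<j}\fk_i^-\oplus\bigoplus_{i\ge j}\fk_i^+$. This is the sum of the root spaces on which $\psi-t\gamma$ is positive, for a suitable real $t$. Hence it is a subalgebra normalized by $\fl$. For $H\in\mc S$ define
$$M_j(H):=\ov U(\g)\otimes_{\ov U(\fl\oplus\fn_j)}(H\otimes\Omega_j^*).$$
By PBW and \eqref{frob}, the module $M_j(H)$ has top $H$, and for large $p$ its character agrees in range with $\chi_j(H)$. Thus
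\begin{equation}\label{realize}
[M_j(H):L(F')]=[\chi_j(H):L(F')]\qquad\text{for all $F'$ in range.}
\end{equation}

The module $M_1(E)$ is generated by its top. The module $M_{N+1}(E)$ is free over $\ov U(\fn^+)$. The socle of $\ov S(\fn^+)$ is its top, so the $\fn^+$-invariants of $M_{N+1}(E)$ are exactly its top. Therefore this top generates a simple submodule $L(E)$.

\smallskip
{\em Step 3: the maps.} Let $1\le j\le N$, and let $t$ be the slope of $\ell_j$. The functional $\psi-t\gamma$ defines the subalgebra $\mf q_j=\fk_j\oplus\mf u_j$, with ideal $\mf u_j=\bigoplus_{i<j}\fk_i^-\oplus\bigoplus_{i>j}\fk_i^+$. The functor $I_j=\ov U(\g)\otimes_{\ov U(\mf q_j)}-$ on graded $\ov U(\fk_j)$-modules is exact. It sends a module with top $H\otimes\Omega_j^*$ to a module with top $H$. By transitivity of induction,
$$M_j(H)=I_j(Z_j^+(H)),\qquad M_{j+1}(H)=I_j(Z_j^-(H)),$$
where
$$Z_j^+(H)=\ov U(\fk_j)\otimes_{\ov U(\fl\oplus\fk_j^+)}(H\otimes\Omega_j^*),\qquad Z_j^-(H)=\ov U(\fk_j)\otimes_{\ov U(\fl\oplus\fk_j^-)}(H\otimes\Omega_{j+1}^*).$$
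Both modules have top $H\otimes\Omega_j^*$. So there is a map $\phi_j:Z_j^+(E)\to Z_j^-(E)$ which is an isomorphism on tops, and we obtain a chain
\begin{equation}\label{thechain}
M_1(E)\xrightarrow{I_1(\phi_1)}M_2(E)\longrightarrow\cdots\xrightarrow{I_N(\phi_N)}M_{N+1}(E).
\end{equation}
Up to the shift of degree by $\Omega_j^*$, the module $Z_j^+(E)$ agrees in range with $\Delta_j(E\otimes\delta_j)$. Hence
\begin{equation}\label{rankone}
[Z_j^+(E):L_j(G\otimes\Omega_j^*)]=m_j(E,G)\qquad\text{for all $G$ in range.}
\end{equation}

\smallskip
{\em Step 4: conclusion.} Suppose that $m_j(E,G)>0$. By \eqref{rankone}, the module $I_j(L_j(G\otimes\Omega_j^*))$ is a subquotient of $M_j(E)$. Its top is $G$, so it has $L(G)$ as a composition factor. Now (i) follows from \eqref{realize}.

Let $F$ be as in (ii). Then $L(F)$ is a composition factor of $M_1(E)$. By Step 2, the image of the composite map in \eqref{thechain} is contained in $L(E)$. Hence $L(F)$ is a composition factor of $\ker I_j(\phi_j)=I_j(\ker\phi_j)$ for some $j$. It is therefore a composition factor of $I_j(L_j(G\otimes\Omega_j^*))$ for some composition factor $L_j(G\otimes\Omega_j^*)$ of $\ker\phi_j$. We have $\gamma(F)\le\gamma(G)<\gamma(E)$, so $m_j(E,G)>0$ by \eqref{rankone}. Finally, $I_j(L_j(G\otimes\Omega_j^*))$ is a quotient of $M_j(G)$, and \eqref{realize} gives $[\chi_j(G):L(F)]>0$.
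\end{proof}

\subsection{Proof of Theorem B}
Let $\sim$ be the equivalence relation in Theorem B. We apply Lemma \ref{generators} to $\g$ and to each $\fk_j$. The condition $\Ext^1_\fl(E,F)\ne0$ is common to all these algebras, and it is not affected by a twist by $\delta_j$. So only standard and costandard modules have to be considered.

We first show that each class of $\sim$ lies in a block. Let $\mc B$ be a block of $\cO(\g)$ and $E\in\mc B$. By Theorem \ref{thm::A} we have $\chi_j(E)\in D K_{\mc B}$. If $m_j(E,G)>0$, then $G\in\mc B$ by Proposition \ref{chain}(i) and \eqref{blockchar}. Next, write $[E]\,\Xi_j=\sum_Ha_H[H]$. Then
$$\ch\nb_j(E\otimes\delta_j)=\sum_H a_H\ch\Delta_j(H\otimes\delta_j).$$
If $L_j(G\otimes\delta_j)$ is a composition factor of $\nb_j(E\otimes\delta_j)$, then $m_j(H,G)>0$ for some $H$ with $a_H\neq0$. Theorem \ref{thm::A} gives $H\in\mc B$, and hence $G\in\mc B$.

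Conversely, let $\mc C$ be a class of $\sim$. By Theorem \ref{thm::A} applied to $\fk_j$, we have
\begin{equation}\label{stable}
\Xi_jK_{\mc C}\subseteq K_{\mc C}\qquad\text{for all }j.
\end{equation}
We claim that $[\Delta(E):L(F)]>0$ implies $E\sim F$. The difference $\gamma(E)-\gamma(F)$ lies in the monoid generated by the numbers $|\gamma(\beta)|$, for $\beta$ a root. This monoid is well ordered, so we may use induction on the difference.

Suppose that $F\ne E$, and take $j$ and $G$ as in Proposition \ref{chain}(ii). Then $G\sim E$. By \eqref{stable}, $\chi_j(G)$ is a combination of characters $\ch\Delta(H)$ with $H\sim G$ and $\gamma(H)\le\gamma(G)<\gamma(E)$. One of these $H$ satisfies $[\Delta(H):L(F)]>0$. By induction $F\sim H\sim E$, which proves the claim.

Finally, \eqref{ratio} and \eqref{stable} show that $\ch\nb(E)$ is a combination of characters $\ch\Delta(H)$ with $H\sim E$. So the claim holds for $\nb(E)$ as well. By Lemma \ref{generators}, each block lies in a class of $\sim$. \qed

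\medskip
Proposition \ref{chain} also gives a criterion for simplicity.

\begin{cor}
Suppose that $\Xi_j=1$ for all $j$. Then $\Delta(E)$ is simple if and only if $\Delta_j(E\otimes\delta_j)$ is simple for every $j$.
\end{cor}
\begin{proof}
Here $\chi_j(E)=\ch\Delta(E)$ for all $j$. The two implications follow from parts (i) and (ii) of Proposition \ref{chain}.
\end{proof}

\section{Blocks for quasi-reductive Lie superalgebras}\label{Sect::qr}

\subsection{Subalgebras of rank one}\label{rk1}
Let $\g$ be quasi-reductive, as in Subsection \ref{qr}, and let $\fk$ be one of the $\fk_j$. Put $V:=\fk_\ob$. Let $\alpha$ be a root of $\fk$, chosen even and positive if $\fk$ has an even root. The subspace $\fz:=\ker\alpha\subset\ft$ is central in $\fk$.

If $\fk$ has no even root, then $\fk_\oa=\ft$, and we put $V':=V$. Otherwise $\fk_\oa=\fs\oplus\fz$, where $\fs\cong\mf{sl}_2$ has standard basis $e$, $h=\alpha^\vee$, $f$. In that case we write $V=V'\oplus V^\fs$, where $V'$ is the sum of the nontrivial simple $\fs$-submodules.

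\begin{lem}\label{types}
One of the following holds.
\begin{itemize}
\item[(a)] $\fk$ has no even root, and $[V,V]\subseteq\fz$.
\item[(b)] $\fk$ has an even root, and $[V,V]\subseteq\fz$.
\item[(c)] $\fk$ has an even root, $V'$ is the adjoint $\fs$-module, and $[V',V']\subseteq\fz$.
\item[(d)] $\fk$ is the direct sum of the ideals $\fs\oplus V'\cong\mf{osp}(1|2)$ and $\fz\oplus V^\fs$.
\end{itemize}
In types {\em (a)--(c)} all odd roots are isotropic. In type {\em (d)} none is.
\end{lem}
\begin{proof}
Suppose that $\fk$ has no even root. Let $x\in V^\beta$ and $y\in V^{-\beta}$. If $\beta\neq0$, then $[x,x]=0$, so $[[x,y],x]=0$ and $\beta([x,y])=0$. If $\beta=0$, then $x$ and $y$ commute with $V^\alpha\ne0$, and again $\alpha([x,y])=0$. So we are in type (a).

Now suppose that $\alpha$ is even, and let $\varphi:V\times V\to\fs$ be the $\fs$-component of the bracket. It is symmetric and equivariant, and the Jacobi identity reads
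\begin{equation}\label{jacobi}
\varphi(x,y)w+\varphi(y,w)x+\varphi(w,x)y=0 .
\end{equation}
If $\varphi=0$, we are in type (b).

Let $Y,Y'$ be simple submodules of $V$ with highest weights $1\le m\le m'$, and suppose that $\varphi(Y,Y')\ne0$. Then $m'=m$ or $m'=m+2$. Let $x\in Y$ be a highest and $y\in Y'$ a lowest weight vector. Since $x\otimes y$ generates $Y\otimes Y'$, the element $\varphi(x,y)$ is a nonzero multiple of $h$ or of $f$. By \eqref{jacobi},
$$0\neq2\varphi(x,y)x=-\varphi(x,x)y .$$
As $\varphi(x,x)$ has weight $2m$, this forces $m=1$. The left side lies in $Y$ and the right side in $Y'$, so $Y=Y'$.

Suppose that such a $Y$ exists. Then $\varphi(Y,Y'')=0$ for every other simple submodule $Y''$, and \eqref{jacobi} gives $\fs Y''=\varphi(Y,Y)Y''=0$. So $V'=Y$. By equivariance, $[Y,Y]=\fs$, $[Y,V^\fs]=0$ and $[V^\fs,V^\fs]\subseteq\fz$. We are in type (d).

It remains to treat the case where $\varphi\neq0$ and $\varphi(V',V')=0$. Then $\varphi(v,Y)=\fs$ for some $v\in V^\fs$ and some submodule $Y\cong\fs$. For $y\in Y$ and $w\in V'$, equation \eqref{jacobi} gives $\varphi(v,y)w=-\varphi(w,v)y\in Y$. Hence $V'=\fs V'\subseteq Y$, and we are in type (c).

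The last assertions are now clear, because all odd root spaces lie in $V'$.
\end{proof}

Put $\rho_\fk:=\frac12\str(\ad\,|\,\fk^+)$, which is a multiple of $\alpha$. The following proposition is proved in Section \ref{Sect::app}.

\begin{prop}\label{rk1blocks}
The blocks of the BGG category of $\fk$ are generated by the following moves.
\begin{itemize}
\item[(1)] $\la\mapsto\la-n\alpha$ with $n=\langle\la+\rho_\fk,\alpha^\vee\rangle$, where $n\in\Z$ in types {\em (b)} and {\em (c)}, and $n\in\frac12+\Z$ in type {\em (d)}.
\item[(2)] $\la\mapsto\la+\beta$ in types {\em (a)--(c)}, where $\beta$ is an odd root of $\fk$ which is degenerate at $\la$.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem C}
By Theorem B and Subsection \ref{weights}, the blocks are generated by the moves of Proposition \ref{rk1blocks} for the algebras $\fk_j$, applied to the weights $\la+\delta_j$. We have $\rho_j=\delta_j+\rho_{\fk_j}$. Moreover, $\rho_{\fk_j}$ vanishes on $[\g_\ob^\beta,\g_\ob^{-\beta}]$ for every isotropic $\beta\in\ell_j$. In view of Lemma \ref{types}, these are exactly the moves of Theorem C.

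Suppose that opposite root spaces have equal dimensions, and let $\mf u_j=\bigoplus_{i<j}\fk_i^-\oplus\bigoplus_{i>j}\fk_i^+$ as before. Then
$$\rho-\rho_j=\tfrac12\str(\ad\,|\,\mf u_j).$$
Since $\mf u_j$ is a $\fk_j$-module, this supertrace vanishes on $\ft\cap[\fk_j,\fk_j]$. The moves attached to $\ell_j$ involve $\rho_j$ only through its restriction to that subspace. \qed

\section{Examples}\label{Sect::ex}

\subsection{The periplectic Lie superalgebra}
The positive odd roots of $\mf{pe}(n)$ are $\ep_a+\ep_b$ for $a\le b$, and the negative ones are $-\ep_a-\ep_b$ for $a<b$. Take $\gamma(\ep_1)\gg\dots\gg\gamma(\ep_n)>0$, and let $\psi$ be a small perturbation of the sum of the coordinates. Then the even roots come first, followed by $2\ep_1,\ep_1+\ep_2,\dots,\ep_1+\ep_n,2\ep_2,\dots$.

Let $\nu=\la+\rho_\oa$, where $\rho_\oa$ is the Weyl vector of $\mf{gl}(n)$. The moves (1) of Theorem C are the integral reflections of $\nu$. The roots $2\ep_a$ are degenerate at every weight, and they give $\nu\mapsto\nu+2\ep_a$. For $a<b$, the root spaces of $\pm(\ep_a+\ep_b)$ bracket to $\C(E_{aa}-E_{bb})$, on which the corresponding $\rho_j$ takes the value $b-a-1$. So these roots give a move exactly when $\nu_a-\nu_b=1$. That move is a composite of the preceding ones. We recover \cite[Theorem 5.4]{CC}.

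\subsection{The central extension of $\mf{spe}(4)$}
The derived algebra $\mf{spe}(4)$ of $\mf{pe}(4)$ has a nontrivial central extension $\g$; its finite-dimensional modules are studied in \cite{Se}. The cocycle is the wedge product on the odd summand $\Lambda^2(\C^{4*})$. Let $z$ span the centre.

\begin{cor}
The weights $\la$ and $\mu$ lie in the same block for $\g$ if and only if $\la(z)=\mu(z)$ and their restrictions to the Cartan subalgebra of $\mf{sl}_4$ lie in the same block for $\mf{spe}(4)$.
\end{cor}
\begin{proof}
All roots and all $\rho_j$ vanish on $z$. The value $\la(z)$ can enter Theorem C only through the roots $\beta=\ep_a+\ep_b=-\ep_c-\ep_d$, where $\{a,b,c,d\}=\{1,2,3,4\}$. Each of the spaces $\g^{\pm\beta}$ has one basis vector in $S^2(\C^4)$ and one in $\Lambda^2(\C^{4*})$. Up to nonzero scalars, the matrix of their brackets is
$$\begin{pmatrix}0&E_{aa}-E_{bb}\\E_{cc}-E_{dd}&z\end{pmatrix}.$$
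Its determinant does not involve $z$.
\end{proof}

\subsection{Proof of Theorem D}
The basis vector $\xi_I\partial_b$ of $W(n)$ has weight $\ep_I-\ep_b$, where $\ep_I=\sum_{a\in I}\ep_a$. So each root has coordinates in $\{-1,0,1\}$, with at most one coordinate equal to $-1$. The roots of $S(n)$ are images of such vectors modulo $\ep_1+\dots+\ep_n$. The algebra $\widetilde S(n)$ is isomorphic to $S(n)$ as a module over the torus. In all cases $\fl$ is the torus itself.

Suppose that a line $\ell_j$ contains exactly one root $\beta$, and let $\beta'=\pm\beta$ have $\gamma(\beta')<0$. Then the coefficient of $e^{\beta'}$ in $\Xi_j$ is $\pm\dim\g^\beta\neq0$. By Theorem A, the weights $\la$ and $\la+\beta$ lie in the same block for every $\la$. It therefore suffices to generate $X$ by such roots.

For $W(n)$ with $n\ge3$, the roots $\ep_a+\ep_b$ and $\ep_a+\ep_b-\ep_c$, with $a,b,c$ distinct, are alone on their lines. Their differences give every $\ep_c$.

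For $S(n)$ and $\widetilde S(n)$ with $n\ge5$, take the roots $\beta=\ep_I-\ep_b$ with $b\notin I$ and $|I|\in\{2,3\}$. The coordinates of $\beta$ take three distinct values. So a root proportional to $\beta$ modulo $\ep_1+\dots+\ep_n$ must be represented by $\pm\beta$. But $-\beta$ has at least two coordinates equal to $-1$, so $\beta$ is alone on its line. The differences of these roots again give every $\ep_c$. \qed

\section{Appendix}\label{Sect::app}
We prove Proposition \ref{rk1blocks}, keeping the notation of Subsection \ref{rk1}. All modules in this section are $\fk$-modules.

Weights in one block have the same restriction $\zeta$ to $\fz$. We fix $\zeta$ and work over the quotient $U_\zeta$ of $U(\fk)$ in which $\fz$ acts by $\zeta$. In types (a)--(c), let $R$ be the radical of the form $\zeta([\cdot,\cdot])$ on $V'$. The nonzero weights of $R$ are exactly the roots which occur in move (2). Let $\Gamma$ be the group that they generate.

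\subsection{Two lemmas}
The first lemma is one more comparison of characters.

\begin{lem}\label{radical}
In types {\em (a)} and {\em (b)}, the weights $\la$ and $\la+\beta$ lie in the same block for every $\beta\in\Gamma$.
\end{lem}
\begin{proof}
The space $R+\ker\zeta$ is an ideal of $\fk$. Let $\ov\Delta$ and $\ov\nb$ denote the standard and costandard modules of the quotient. Since $R$ generates a nilpotent ideal of $U_\zeta$, the simple modules of the quotient are again the $L(\la)$. The dimension of $E_\la$ depends only on $\zeta$. So the ordinary $\ft$-characters satisfy
\begin{equation}\label{radch}
\begin{aligned}
\ch\Delta(\la)&=\ch\ov\Delta(\la)\prod_{\gamma(\beta)<0}(1+e^{\beta})^{\dim R^\beta},\\
\ch\nb(\la)&=\ch\ov\nb(\la)\prod_{\gamma(\beta)>0}(1+e^{-\beta})^{\dim R^\beta},
\end{aligned}
\end{equation}
and the right sides are sums of characters of modules $\ov\Delta(\mu)$ and $\ov\nb(\mu)$. Hence $L(\la+\beta)$ occurs in $\Delta(\la)$ for each negative weight $\beta$ of $R$, and $L(\la-\beta)$ occurs in $\nb(\la)$ for each positive one.
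\end{proof}

In types (b) and (c), choose an $\fs$-stable complement $W$ to $R$ in $V'$. It generates a nondegenerate Clifford superalgebra $C\subset U_\zeta$. Let $q:\fs\to C$ be the spin representation, so that $q(x)$ is quadratic and $[q(x),w]=[x,w]$ for $w\in W$. The elements $x':=x-q(x)$ commute with $C$ and span a copy $\fs'$ of $\mf{sl}_2$. Since $R$ supercommutes with $C$, we have $[x',r]=[x,r]$ for $r\in R$.

The operator $h'$ is diagonalizable on weight modules. On a highest weight vector $v$ of weight $\la$, normal ordering in $C$ gives
\begin{equation}\label{hw}
e'v=0,\qquad h'v=\Big(\la(h)-\tfrac12\sum_{\gamma(\beta)>0}\beta(h)\dim W^\beta\Big)v .
\end{equation}

\begin{lem}\label{gen}
In types {\em (b)} and {\em (c)}, the algebra $U_\zeta$ is generated by $\fs'$, $R$ and the centralizer of $\fs'$.
\end{lem}
\begin{proof}
Let $U_1$ be the subalgebra generated by $C$ and $\fs'$; it contains $\fs$. It suffices to write each $v\in V^\fs$ as the sum of an element of $U_1$ and an element commuting with $\fs'$.

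Since $C$ is a central simple superalgebra, we have $U_\zeta=C\otimes C^\perp$ and $U_1=C\otimes(C^\perp\cap U_1)$, where $C^\perp$ is the supercentralizer of $C$. Write $v=\sum_Iw_Ia_I$, where the $w_I$ are the monomials in an orthonormal basis of $W$ and $a_I\in C^\perp$. For $w\in W$ we have $[w,v]\in\fs+\fz$, and so $[w,v]\in U_1$. It follows that $a_I\in U_1$ for all $I\neq\emptyset$. The projection $v\mapsto a_\emptyset$ is $\ad\fs$-equivariant, so $a_\emptyset$ commutes with $\fs$. It also commutes with $q(\fs)$, and hence with $\fs'$.
\end{proof}

\subsection{Proof of Proposition \ref{rk1blocks}}
By Lemma \ref{generators}, it is enough to study $\Delta(\la)$ and $\nb(\la)$. There are four cases.

\medskip
\noindent{\bf Case (I): type (a).}\\
The form on $V/R$ is nondegenerate, so $\ov\Delta(\la)$ is a simple module over its Clifford superalgebra. It has the same character as $\ov\nb(\la)$, and hence both are equal to $L(\la)$. By \eqref{radch}, all composition factors of $\Delta(\la)$ and $\nb(\la)$ have highest weights in $\la+\Gamma$. Together with Lemma \ref{radical}, this shows that the blocks are the cosets of $\Gamma$.

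\medskip
\noindent{\bf Case (II): types (b) and (c) with $R=0$.}\\
Here $W=V'$, and the eigenvalue in \eqref{hw} is $n-1$, where $n=\langle\la+\rho_\fk,\alpha^\vee\rangle$. Decompose a module according to the blocks of the category $\cO$ for $\fs'$. By Lemma \ref{gen}, this is a decomposition of $U_\zeta$-modules. Hence $\la$ can be linked to another weight only if $n\in\Z$, and then only to $\la-n\alpha$.

It remains to show that $\Delta(\la)$ is reducible when $n$ is a positive integer. The element $f$ acts injectively on $\Delta(\la)$, and $q(f)=f-f'$ is nilpotent and commutes with $f'$. So $f'$ acts injectively too. For a highest weight vector $v$, the vector $(f')^nv$ is therefore a nonzero $\fs'$-singular vector of weight $-n-1$. By Lemma \ref{gen}, the $\fs'$-submodule generated by all singular vectors of this weight is a $U_\zeta$-submodule. It is proper, because it does not contain $v$.

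\medskip
\noindent{\bf Case (III): types (b) and (c) with $R\neq0$.}\\
The module $R$ has no trivial summand, so $\Gamma$ is $\Z\alpha$ or $\frac12\Z\alpha$. Thus move (1) is a consequence of the moves (2), and we must show that the blocks are the cosets of $\Gamma$.

By Lemma \ref{gen}, the eigenvalues of $\ad h'$ on $U_\zeta$ lie in $\Gamma(h)$. So the eigenvalues of $h'$ on an indecomposable module are congruent modulo $\Gamma(h)$. By \eqref{hw}, each block lies in a coset of $\Gamma$. In type (b), the converse is Lemma \ref{radical}.

In type (c) we have $R=V'$ and $\Gamma=\Z\alpha$. Let $\bar e,\bar h,\bar f$ be the basis of $V'$ corresponding to $e,h,f$. These elements anticommute in $U_\zeta$, and $\bar h^2=0$. For $u,u'\in E_\la\subset\Delta(\la)$, the vector $y=fu+\bar fu'$ satisfies
$$ey=\la(h)u+\bar hu',\qquad \bar ey=\bar hu .$$
If $\la(h)\neq0$, take $u'\ne0$ and $u=-\bar hu'/\la(h)$. If $\la(h)=0$, take $u'=0$ and $0\neq u\in\ker\bar h$. In both cases $y$ is a nonzero singular vector of weight $\la-\alpha$. Hence $\la$ and $\la-\alpha$ lie in the same block for every $\la$.

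\medskip
\noindent{\bf Case (IV): type (d).}\\
The modules $\Delta(\la)$ and $\nb(\la)$ have the same character. The first is the tensor product of a Verma module over $\mf{osp}(1|2)$ with a simple module over $\fz\oplus V^\fs$. That Verma module is simple unless $\la(h)$ is a nonnegative integer. In that event it has exactly one further composition factor, with highest weight taking the value $-\la(h)-1$ on $h$. Since $n=\la(h)+\frac12$, this is move (1). \qed

\begin{thebibliography}{CMW}

\bibitem[An]{An} H.~H.~Andersen, {\em The strong linkage principle}, J. Reine Angew. Math. {\bf 315} (1980).

\bibitem[CC]{CC} C.-W.~Chen and K.~Coulembier, {\em The primitive spectrum and category $\cO$ for the periplectic Lie superalgebra}, Canad. J. Math. {\bf 72} (2020).

\bibitem[CCC]{CCC} C.-W.~Chen, S.-J.~Cheng and K.~Coulembier, {\em Tilting modules for classical Lie superalgebras}, J. London Math. Soc. {\bf 103} (2021).

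\bibitem[CCL]{CCL} C.-W.~Chen, S.-J.~Cheng and L.~Luo, {\em Blocks and characters of $D(2|1;\zeta)$-modules of non-integral weights}, J. Algebra {\bf 588} (2021).

\bibitem[CP]{CP} C.-W.~Chen and Y.-N.~Peng, {\em Parabolic category $\cO^{\mf p}$ for periplectic Lie superalgebras $\mf{pe}(n)$}, arXiv preprint (2020).

\bibitem[ChC]{ChC} S.-J.~Cheng and K.~Coulembier, {\em Representation theory of a semisimple extension of the Takiff superalgebra}, Int. Math. Res. Not. (2022).

\bibitem[CMW]{CMW} S.-J.~Cheng, V.~Mazorchuk and W.~Wang, {\em Equivalence of blocks for the general linear Lie superalgebra}, Lett. Math. Phys. {\bf 103} (2013).

\bibitem[DGK]{DGK} V.~Deodhar, O.~Gabber and V.~Kac, {\em Structure of some categories of representations of infinite-dimensional Lie algebras}, Adv. Math. {\bf 45} (1982).

\bibitem[Do]{Do} S.~Doty, {\em The strong linkage principle}, Amer. J. Math. {\bf 111} (1989).

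\bibitem[DSY]{DSY} F.-F.~Duan, B.~Shu and Y.-F.~Yao, {\em Parabolic BGG categories and their block decomposition for Lie superalgebras of Cartan type}, arXiv:1908.06251.

\bibitem[Go1]{Go1} M.~Gorelik, {\em The Kac construction of the centre of $U(\g)$ for Lie superalgebras}, J. Nonlinear Math. Phys. {\bf 11} (2004).

\bibitem[Go2]{Go2} M.~Gorelik, {\em Shapovalov determinants of $Q$-type Lie superalgebras}, Int. Math. Res. Pap. (2006).

\bibitem[HN]{HN} R.~Holmes and D.~Nakano, {\em Block degeneracy and Cartan invariants for graded Lie algebras of Cartan type}, J. Algebra {\bf 161} (1993).

\bibitem[KK]{KK} V.~Kac and D.~Kazhdan, {\em Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. {\bf 34} (1979).

\bibitem[LNW]{LNW} C.-J.~Lai, D.~Nakano and A.~Wilbert, {\em Category $\cO$ for Lie superalgebras}, arXiv:2505.17563.

\bibitem[MZ]{MZ} F.~Marko and A.~Zubkov, {\em Linkage principle for ortho-symplectic supergroups}, J. Algebra {\bf 493} (2018).

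\bibitem[Ma]{Ma} V.~Mazorchuk, {\em Parabolic category $\cO$ for classical Lie superalgebras}, in: Advances in Lie Superalgebras, Springer INdAM Ser. {\bf 7} (2014), 149--166.

\bibitem[Se]{Se} V.~Serganova, {\em Representations of a central extension of the simple Lie superalgebra $\mf p(3)$}, S\~ao Paulo J. Math. Sci. {\bf 12} (2018).

\bibitem[Sh]{Sh} N.~Shomron, {\em Blocks of Lie superalgebras of type $W(n)$}, J. Algebra {\bf 251} (2002).

\end{thebibliography}

\end{document}
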